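\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\textbf{Optimal $L^2$ discrepancy of 2-dimensional lattices:\\[2mm] a short proof}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} continued fraction, lattice, symmetrization,\\ telescoping sum, Dedekind sum, low discrepancy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We give a short, self-contained proof of Borda's characterization of the $2$-dimensional lattices, symmetrized or not, whose $L^2$ discrepancy has optimal order. After rounding to a rational lattice, the discrepancy function telescopes to four mutually orthogonal terms, all given by one function on a finite cyclic group. The argument determines the order of the $L^2$ discrepancy for every number of points. In particular, it removes a growth assumption on the partial quotients, answering a question of Borda.
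\end{abstract}

\section{Introduction}

Given a finite multiset $P \subset [0,1)^2$, let $B(x,y)$ count its points in $[0,x) \times [0,y)$. The $L^2$ discrepancy of $P$ is
\[ D_2(P) = \left( \int_0^1 \int_0^1 \left( B(x,y) -|P|xy \right)^2 \, \mathrm{d} x \, \mathrm{d} y \right)^{1/2} . \]
Roth \cite{RO} proved that always $D_2(P) \gg \sqrt{\log |P|}$, so a family with $D_2(P) \ll \sqrt{\log |P|}$ is called optimal. We are concerned with the lattice and the symmetrized lattice
\[ \begin{split} L(\alpha, N) &= \left\{ \left( \{ \ell \alpha \}, \ell /N \right) \, : \, 0 \le \ell < N \right\} , \\ S(\alpha, N) &= \left\{ \left( \{ \pm \ell \alpha \}, \ell /N \right) \, : \, 0 \le \ell < N \right\} , \end{split} \]
where $\{ x \}$ is the fractional part of $x$. Counted with multiplicity, they have $N$ and $2N$ points. For $\alpha=[a_0;a_1,a_2,\dots]$ we write $p_k/q_k=[a_0;a_1,\dots,a_k]$, and
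\[ V_K = \sum_{k=1}^K a_k^2, \qquad A_K = \sum_{k=1}^K (-1)^k a_k . \]

Davenport \cite{DA} showed that $S(\alpha,N)$ is optimal if the $a_k$ are bounded. For such $\alpha$, Bilyk, Temlyakov and Yu \cite{BI,BTY} found that the optimality of the unsymmetrized lattice is decided by $A_K$. Arbitrary irrationals were treated by Borda \cite[Theorem 1]{BO}. Our aim is a simple proof of his theorem, in the following stronger form.

\begin{thm}\label{irrationaltheorem} For every irrational $\alpha$, as $N \to \infty$ and $K \to \infty$,
\[ \begin{split} D_2 (S(\alpha,N)) \ll \sqrt{\log N} &\iff D_2 (S(\alpha,q_K)) \ll \sqrt{\log q_K} \\ &\iff V_K \ll K , \\[1mm] D_2 (L(\alpha,N)) \ll \sqrt{\log N} &\iff D_2 (L(\alpha,q_K)) \ll \sqrt{\log q_K} \\ &\iff V_K \ll K \textrm{ and } |A_K| \ll \sqrt{K} . \end{split} \]
\end{thm}

\begin{remark} The new assertion is the one on $L(\alpha,N)$ for all $N$. In \cite[Remark 1]{BO} it is obtained under the hypothesis $a_k \ll \sqrt{k}/\log^2 k$, and the need for this hypothesis is left as an open question.
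\end{remark}

The rational counterpart \cite[Theorem 5]{BO} comes from the same argument.

\begin{thm}\label{rationaltheorem} Let $p/q=[a_0;a_1,\dots,a_K]$ run through any set of reduced fractions with $q \ge 2$. With implied constants uniform over this set,
\[ \begin{split} D_2(S(p/q,q)) \ll \sqrt{\log q} &\iff V_K \ll K, \\ D_2(L(p/q,q)) \ll \sqrt{\log q} &\iff V_K \ll K \textrm{ and } |A_K| \ll \sqrt{K} . \end{split} \]
\end{thm}

The proof in \cite{BO} expands the discrepancy function in an infinite Fourier series, and controls the tail and the cross terms by three Diophantine estimates. The lower bound then needs a previously known evaluation of $\sum m^{-2} \| m\alpha \|^{-2}$ with its sharp constant, a numerical comparison of that constant with an error term, and Roth's theorem. The unsymmetrized lattice requires in addition a formula of Beck and a separate variance estimate. That analysis also yields precise asymptotics and limit laws, which we do not reprove.

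We instead round the lattice to a rational one at the outset. The discrepancy function then telescopes, and its mean square can be read off by orthogonality. There is no tail, no cross term in the unsymmetrized case, and no need for a sharp constant. What remains is to bound one finite sum up to a constant factor, and to evaluate a Dedekind sum. We do both in full, so the only prerequisites are the Parseval formula and textbook properties of convergents.

Section \ref{mainsection} states the main estimate and discusses related work, and Section \ref{optimalsection} deduces the two theorems from it. The estimate is proved in Sections \ref{propsection} and \ref{lemmasection}.

\section{$L^2$ discrepancy via a telescoping sum}

\subsection{The main estimate}\label{mainsection}

We write $X \asymp Y$ for $X \ll Y \ll X$, and $\| x \|$ for the distance from $x$ to the nearest integer. Except in Section \ref{optimalsection}, all implied constants from now on are universal. Either of the two continued fraction expansions of a rational may be used.

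\begin{prop}\label{mainprop} Let $p/q=[a_0;a_1,\dots,a_K]$ be a reduced fraction, let $N \ge q$, and assume that $|\alpha - p/q| \le 1/(qN)$. Then
\[ D_2^2(S(\alpha,N)) \asymp V_K + \frac{N^2}{q^2} \quad \textrm{and} \quad D_2^2(L(\alpha,N)) \asymp V_K + A_K^2 + \frac{N^2}{q^2} . \]
\end{prop}

\noindent Since $|\alpha - p_K/q_K| \le 1/(q_K q_{K+1})$, this applies with $p/q=p_K/q_K$ whenever $q_K \le N \le q_{K+1}$. It thus contains \cite[Proposition 8]{BO}, whose two-sided estimates concern $N=q_K$.

The proof revolves around one function on $\Z_q=\Z/q\Z$. Put
\[ \psi(x)=\{ x \} - \frac{1}{2} \quad \textrm{and} \quad \sigma(r) = \psi \left( \frac{r}{q} \right) + \frac{1}{2q} \qquad (r \in \Z_q). \]
As $\sigma$ has mean zero and $p$ generates $\Z_q$, there is a unique $g: \Z_q \to \mathbb{R}$ \emph{of mean zero} such that
\begin{equation}\label{gdef}
g(r+p)-g(r)=\sigma(r) \qquad (r \in \Z_q).
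\end{equation}
Let $\| f \|_2$ denote the root mean square of a function on $\Z_q$ or $\Z_q^2$. On $\Z_q$ we use the Fourier coefficients $\widehat{f}(m)=q^{-1} \sum_{r} f(r) e^{-2 \pi i mr/q}$. Taking them in \eqref{gdef} and in $\sigma(r)-\sigma(r-1)=1/q-I_{\{ 0 \}}(r)$, where $I$ denotes an indicator function, we find
\begin{equation}\label{ghat}
|\widehat{g}(m)| = \frac{1}{4q \, |\sin (\pi m/q) \sin (\pi m p/q)|} \qquad (1 \le m \le q-1).
\end{equation}
The partial quotients enter only through the next lemma.

\begin{lem}\label{glemma} If $q \ge 2$, then \textup{(i)} $\| g \|_2^2 \asymp V_K$, and \textup{(ii)} $g(0)=-A_K/12+O(1)$.
\end{lem}

Several ingredients are known. Up to sign and centering, $g$ is the sum $T_n^*$ whose variance is estimated by Fourier analysis on $\Z_q$ in \cite[Lemma 10]{BO}. There it accounts for a single Fourier coefficient of the discrepancy function, whereas here it describes the whole function. Formula \eqref{unorm} below is a discrete counterpart of the exact formula of Bilyk, Temlyakov and Yu \cite{BTY} for $D_2(L(p/q,q))$, see also \cite[Theorem 10]{HKP}. Part (i) of the lemma is a crude form of the Diophantine evaluation used in \cite{BO}; it also appears, as an estimate for the periodic $L^2$ discrepancy, in Nagel and Pillichshammer \cite[Appendix A]{NP}. Part (ii) amounts to the formula of Barkan, Hickerson and Knuth \cite{BA,HI,KN} for Dedekind sums. The simplification lies in Section \ref{propsection}, which reduces both lattices to this lemma, for rational and irrational $\alpha$ and all $N$ at once.

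\subsection{Optimal lattices}\label{optimalsection}

\begin{proof}[\textbf{Proof of Theorem \ref{irrationaltheorem}}] The inequalities $q_{k+2} \ge 2q_k$ and $q_k \le (a_k+1)q_{k-1}$ show that, whenever $q_K \ge 2$,
\begin{equation}\label{logq}
K \ll \log q_K \le \sum_{k=1}^K a_k \le \sqrt{K V_K} .
\end{equation}
Suppose that $V_K \ll K$, and let $q_K \le N < q_{K+1}$. Then $N/q_K \le 2a_{K+1}$, so Proposition \ref{mainprop} gives $D_2^2(S(\alpha,N)) \ll V_{K+1} \ll K \ll \log N$. If also $|A_K| \ll \sqrt{K}$, it gives $D_2^2(L(\alpha,N)) \ll V_{K+1}+A_K^2 \ll \log N$.

Optimality for all $N$ includes optimality along $N=q_K$. Finally, suppose that one of the two lattices is optimal along $N=q_K$. By Proposition \ref{mainprop} and \eqref{logq}, $V_K \ll \log q_K \le \sqrt{KV_K}$. Hence $V_K \ll K$ and $\log q_K \ll K$. In the unsymmetrized case the proposition also yields $A_K^2 \ll \log q_K \ll K$.
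\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rationaltheorem}}] With $\alpha=p/q$ and $N=q$, Proposition \ref{mainprop} shows that the two squared discrepancies are $\asymp V_K$ and $\asymp V_K+A_K^2$. Apply \eqref{logq} as above.
\end{proof}

\subsection{Proof of Proposition \ref{mainprop}}\label{propsection}

\noindent\textbf{Step 1: telescoping.} Let $r_{\ell} \in \{ 0,\dots,q-1 \}$ be the residue of $\ell p$ modulo $q$. For integers $0 \le j \le q$ and $n \ge 0$, consider the discrete discrepancy function
\[ u(j,n) = |\{ 0 \le \ell < n \, : \, r_{\ell}<j \}| - \frac{nj}{q} . \]
Since $I_{[0,j)}(r_{\ell}) - j/q = \sigma(\ell p-j)-\sigma(\ell p)$, summing \eqref{gdef} gives
\begin{equation}\label{telescope}
u(j,n) = g(np-j)-g(-j)-g(np)+g(0) .
\end{equation}
In particular, $u$ may be viewed as a function on $\Z_q^2$. If $(j,n)$ is uniformly distributed on $\Z_q^2$, then $np-j$, $-j$ and $np$ are uniformly distributed and pairwise independent. As $g$ has mean zero, the four terms in \eqref{telescope} are orthogonal, and
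\begin{equation}\label{unorm}
\| u \|_2^2 = 3 \| g \|_2^2 + g(0)^2 .
\end{equation}

The symmetrized lattice will correspond to
\[ v(j,n) = u(j,n)-u(-j,n) = g(np-j)-g(np+j)-g(-j)+g(j) , \]
from which $g(0)$ has disappeared. Clearly $\| v \|_2 \le 4 \| g \|_2$. For fixed $j$, the Parseval formula in the variable $np$ shows that the mean of $v(j,n)^2$ over $n$ is at least $\sum_{m=1}^{q-1} 4 \sin^2 (2 \pi mj/q) |\widehat{g}(m)|^2$. The mean of $4\sin^2 (2 \pi mj/q)$ over $j$ is $2$ unless $m=q/2$, and in that case $|\widehat{g}(m)|=1/(4q)$ by \eqref{ghat}. Therefore
\begin{equation}\label{vnorm}
2 \| g \|_2^2 - 1 \le \| v \|_2^2 \le 16 \| g \|_2^2 .
\end{equation}

\medskip

\noindent\textbf{Step 2: rounding.} Let $(P,w)$ be either $(L(\alpha,N),u)$ or $(S(\alpha,N),v)$. We claim that if $0 \le j<q$ and $0 \le n<N$, then
\begin{equation}\label{rounding}
B(x,y)-|P|xy = w(j,n)+O \left( \frac{N}{q} \right) \quad \textrm{for } \frac{j}{q} \le x < \frac{j+1}{q}, \ \frac{n}{N} < y \le \frac{n+1}{N} .
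\end{equation}
The points below height $y$ are those with $\ell \le n$, and for them $|\ell \alpha - \ell p/q|<1/q$. Discard $\ell=n$ and all $\ell$ with $r_{\ell} \equiv 0, \pm j, \pm (j+1) \pmod{q}$; these are $O(N/q)$ values. For the remaining $\ell$,
\[ \{ \ell \alpha \} <x \iff r_{\ell}<j, \qquad \{ -\ell \alpha \} <x \iff r_{\ell} \ge q-j . \]
Up to $O(N/q)$, the points $(\{ \ell \alpha \},\ell/N)$ thus contribute $nj/q+u(j,n)$ to $B(x,y)$, and the points $(\{ -\ell \alpha \},\ell/N)$ contribute $nj/q-u(q-j,n)$. As $Nxy=nj/q+O(N/q)$, this proves \eqref{rounding}.

By the triangle inequality in $L^2$,
\[ D_2(P) = \Bigg( \frac{1}{qN} \sum_{j=0}^{q-1} \sum_{n=0}^{N-1} w(j,n)^2 \Bigg)^{1/2} + O \left( \frac{N}{q} \right) . \]
Every residue class modulo $q$ contains between $N/(2q)$ and $2N/q$ of the integers $0 \le n<N$. Hence the first term is $\asymp \| w \|_2$, and
\begin{equation}\label{comparison}
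D_2(P) + \frac{N}{q} \asymp \| w \|_2 + \frac{N}{q} .
\end{equation}

\medskip

\noindent\textbf{Step 3: empty strips.} The term $N/q$ on the left of \eqref{comparison} can be dropped. Indeed, if $y \le 1/4$, then every point of $P$ below height $y$ has $\ell<N/4$, so its first coordinate is at distance less than $1/(4q)$ from a multiple of $1/q$. On each of the $q$ intervals $(j+1/4)/q \le x \le (j+3/4)/q$, the function $x \mapsto B(x,y)-|P|xy$ is therefore linear with slope $-|P|y$. The square of a linear function of slope $c$ has integral at least $c^2h^3/12$ over an interval of length $h$, so
\[ D_2^2(P) \ge \int_0^{1/4} q \, \frac{(Ny)^2}{12 (2q)^3} \, \mathrm{d}y \gg \frac{N^2}{q^2} . \]
Consequently $D_2^2(P) \asymp \| w \|_2^2+N^2/q^2$. The proposition now follows from \eqref{unorm}, \eqref{vnorm} and Lemma \ref{glemma}, since $N^2/q^2 \ge 1$ absorbs all bounded errors. For $q=1$ the lemma is not needed, as then $g=0$ and $V_K, |A_K| \le 1$. \qed

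\subsection{Proof of Lemma \ref{glemma}}\label{lemmasection}

\noindent\textbf{(i)} Let $\theta=p/q$. By \eqref{ghat}, the symmetry $m \mapsto q-m$ and $|\sin \pi x| \asymp \| x \|$,
\[ \| g \|_2^2 \asymp \sum_{1 \le m \le q/2} \frac{1}{m^2 \| m \theta \|^2} \asymp \sum_{m=1}^{q-1} \frac{1}{m^2 \| m \theta \|^2} . \]
We use the standard approximation properties of the convergents: for $1 \le k \le K$,
\[ \| q_{k-1} \theta \| \le \frac{1}{q_k}, \quad \textrm{and} \quad \| m \theta \| \ge \frac{1}{2q_k} \quad \textrm{if } 0<m<q_k . \]
By the first, the term $m=q_{k-1}$ of the last sum is at least $q_k^2/q_{k-1}^2 \ge a_k^2$. The numbers $q_0,\dots,q_{K-1}$ lie in $[1,q-1]$ and are distinct, except that possibly $q_0=q_1$. So the sum is at least $V_K/2$. By the second, the points $m\theta$, $0 \le m<q_k$, which include $0$, are $1/(2q_k)$-separated modulo $1$. Thus
\[ \sum_{q_{k-1} \le m<q_k} \frac{1}{m^2 \| m \theta \|^2} \le \frac{2}{q_{k-1}^2} \sum_{j=1}^{\infty} \left( \frac{2q_k}{j} \right)^2 \ll a_k^2 , \]
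and we sum over $1 \le k \le K$.

\medskip

\noindent\textbf{(ii)} For coprime integers $b$ and $c \ge 1$, let $s(b,c)=\sum_{\ell=1}^{c-1} \psi(\ell/c) \psi(\ell b/c)$ be the Dedekind sum. Summing by parts in \eqref{gdef}, and using that $g$ and $\sigma$ have mean zero, we obtain
\[ g(0) = \sum_{\ell=0}^{q-1} \frac{\ell}{q} \, \sigma(\ell p) = \sum_{\ell=0}^{q-1} \psi \left( \frac{\ell}{q} \right) \sigma(\ell p) = s(p,q)+O(1) . \]
The classical reciprocity law states that for coprime $b,c \ge 1$,
\begin{equation}\label{reciprocity}
12 \left( s(b,c)+s(c,b) \right) = \frac{b}{c}+\frac{c}{b}+\frac{1}{bc}-3 .
\end{equation}
Here is a proof, a version of the Stieltjes integral argument in \cite[Chapter 2]{RG}. The function $\psi(x)\psi(bx)\psi(cx)$ goes from $-1/8$ to $1/8$ on $(0,1)$. Its jumps, at the points $\ell/c$ and $\ell/b$, add up to $-s(b,c)-s(c,b)$. Elsewhere its derivative is
\[ b \, \psi(x)\psi(cx) + c \, \psi(x) \psi(bx) + \psi(bx)\psi(cx) . \]
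From $\psi(x)=-\sum_{m \ge 1} \sin (2\pi mx)/(\pi m)$ in $L^2$, we get $\int_0^1 \psi(bx)\psi(cx) \, \mathrm{d}x=1/(12bc)$ for any coprime $b,c \ge 1$. The derivative thus has integral $(b/c+c/b+1/(bc))/12$, and \eqref{reciprocity} follows.

Now define $d_{K+1}=0$, $d_K=1$ and $d_{k-1}=a_k d_k+d_{k+1}$ for $1 \le k \le K$. This is the Euclidean algorithm for $p/q$: consecutive $d_k$ are coprime, $d_0=q$ and $d_1=p-a_0q$. Put $t_k=12 s(d_{k+1},d_k)-d_{k+1}/d_k$, so that $t_0=12s(p,q)+O(1)$ and $t_K=0$. Since $s(d_{k-1},d_k)=s(d_{k+1},d_k)$, formula \eqref{reciprocity} with $(b,c)=(d_k,d_{k-1})$ reads
\[ t_{k-1}+t_k = a_k - \varepsilon_k, \quad \textrm{where} \quad \varepsilon_k = 3-\frac{1}{d_{k-1}d_k} . \]
Taking the alternating sum over $1 \le k \le K$ gives $t_0=-A_K+\sum_{k=1}^K (-1)^k \varepsilon_k$. As $3 \ge \varepsilon_1 \ge \dots \ge \varepsilon_K>0$, the last sum has absolute value at most $3$. Hence $g(0)=-A_K/12+O(1)$. \qed

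\end{document}
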